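\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\title{Connected and disconnected flip graphs of icosahedral tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that any two tilings of a zonotope by golden rhombohedra are connected by flips. This settles the icosahedral case of the connectivity problem for three-dimensional random tilings, which was left open by Desoutter and Destainville. We also show that the statement has no local version: for every $L$, there are two tilings of space by golden rhombohedra which agree outside a bounded set and are not connected by moves changing at most $L$ tiles. The construction adapts Liu's system of mutually blocking circuits in the permutohedron.
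\end{abstract}

\section{Introduction}

We study face-to-face tilings by the \emph{golden rhombohedra}, whose edges are parallel to the six diagonals of a regular icosahedron. These \emph{icosahedral tilings} are the configurations of the random tiling model of icosahedral quasicrystals \cite{Hen91}. When four tiles form a rhombic dodecahedron, they can be rearranged inside it in exactly one other way, and this rearrangement is a \emph{flip}. The \emph{flip graph} of a region has the tilings of the region as vertices and the flips as edges. Monte Carlo simulations of the model are random walks on flip graphs, so they can sample all tilings only if the graph is connected.

In the plane, the rhombus tilings of a simply connected region are connected by flips \cite{Ken93}. Desoutter and Destainville \cite{DD05} studied the question for zonotopes in higher dimensions. They proved connectivity when the number of edge directions exceeds the dimension by at most two, and for most choices of six or seven directions in $\bb R^3$. The icosahedral directions are among those they left open. Later work gave negative answers in other cases. Liu \cite{Liu16a} found a disconnected flip graph for the six directions of the three-dimensional permutohedron, which are not in general position, and then for a very large number of directions in general position \cite{Liu16b}. Gu and Knauer \cite{GK26} have shown that the related mutation graphs of uniform oriented matroids can be disconnected in rank seven and higher.

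Our first result, Theorem~\ref{main1}, solves the icosahedral case: the flip graph of every icosahedral zonotope is connected, and its diameter is polynomial in the side lengths. Our second result, Theorem~\ref{main2}, shows that this fails for general regions, even if larger moves are allowed. For every $L$, there are two icosahedral tilings of $\bb R^3$ which differ in finitely many tiles and cannot be joined by moves that change at most $L$ tiles at a time. Thus no finite list of local moves connects the icosahedral tilings of all bounded regions. Pak and Yang \cite{PY13} proved a statement of this kind for domino tilings in $\bb R^3$.

Both results come from asking whether the mechanism of \cite{Liu16a} can occur in icosahedral tilings. In that paper, three oriented circuits of a permutohedron block the flip of a fourth, and a lattice of permutohedra is tiled so that a whole collection of circuits blocks itself. The icosahedral directions degenerate to those of the permutohedron; this is the $1/1$ approximant of Elser and Henley \cite{EH85}. We show that Liu's blocking configuration survives the deformation, and we arrange six copies of it in a cycle held in place by twelve distant tiles. This gives the second result. For the first, we follow a chain of obstructions and show that in a zonotope it can never close up. As in \cite{DD05}, we remove de Bruijn surfaces one at a time. The new steps are a lemma on planar tilings with five directions and a way to clear obstacles from the path of the surface. The lemma produces a flip toward one particular planar tiling; for an arbitrary target such a flip need not exist \cite{BFRR11}.

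We do not treat periodic boundary conditions. Also, the tilings of Theorem~\ref{main2} are far from quasiperiodic, and we do not know if such examples exist at zero phason strain.

Section 2 translates tilings into pseudoplane arrangements. Section 3 proves connectivity for zonotopes. Section 4 constructs the tilings which are not connected by local moves. Three propositions are proved in Section 5, which is an appendix.

\section{Tilings and pseudoplane arrangements}

This section collects standard material. General references are \cite{BLSWZ} and \cite{RZ94}.

\subsection{Icosahedral tilings}

Let $v_1, \dotsc, v_6$ be six pairwise non-antipodal vertices of a regular icosahedron centered at the origin. Any three of them are linearly independent, and all six are linearly independent over $\bb Q$. A \emph{tile} is a translate of $[0,v_i]+[0,v_j]+[0,v_k]$, where $i$, $j$, $k$ are distinct. All tilings are face-to-face. For nonnegative integers $n_1, \dotsc, n_6$, at least three of which are positive, let
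\[
Z(n_1,\dotsc,n_6) := [0,n_1v_1] + \dotsb + [0,n_6v_6].
\]
Replacing $v_i$ by $-v_i$ only translates this zonotope.

Two tilings of the same set differ by an \emph{$L$-move} if each has at most $L$ tiles which are not in the other. A flip is a $4$-move.

\subsection{Circuits and their orientations}

Let $E$ be the disjoint union of six linearly ordered sets of sizes $n_1, \dotsc, n_6$, called \emph{families}. Put $v_e := v_i$ for $e$ in the $i$-th family. A \emph{plane model} of a set $X \subseteq E$ consists of planes $\ip{v_e}{y} = t_e$ for $e \in X$, such that the $t_e$ increase along each family and no four of the planes have a common point. The \emph{upper side} of the plane $e$ is given by $\ip{v_e}{y} > t_e$, and the other side is its \emph{lower side}.

A \emph{circuit} is a set of four elements from distinct families. It has a linear dependence $\sum c_e v_e = 0$, unique up to scaling, and an \emph{orientation} of the circuit is a choice of the sign of $c$. A plane model induces the orientation with $\sum c_e t_e > 0$. The orientation determines the side of each of the four planes on which the other three meet. Reversing it changes all four of these sides.

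\begin{defn}
A choice of orientation for every circuit is \emph{consistent} if, for every $X \subseteq E$ with $\abs{X} \le 5$, some plane model of $X$ induces the chosen orientations on the circuits in $X$.
\end{defn}

The following theorem combines the Bohne--Dress theorem, Las Vergnas's description of single-element extensions (applied to the dual oriented matroid), and the topological representation theorem. See \cite{RZ94} and \cite[Thm.~2.2.13, Thm.~7.1.8, Ch.~5]{BLSWZ}.

\begin{thm} \label{dictionary}
The following hold.
\begin{enumerate}
\item The tilings of $Z(n_1,\dotsc,n_6)$ are in bijection with the consistent orientations. Consistency depends on the $v_i$ only through the signs of the determinants $\det(v_i,v_j,v_k)$.
\item Each consistent orientation is represented by an arrangement of pseudoplanes in $\bb R^3$ indexed by $E$, each with an upper and a lower side. Any set of at most five of them meeting at least three families is carried by a homeomorphism of $\bb R^3$ to a plane model with the same orientations.
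\item Three pseudoplanes $e$, $f$, $g$ from distinct families meet in one point, called a \emph{vertex}. The tiles are in bijection with the vertices. The tile of this vertex is
\[
\sum_h v_h + [0,v_e]+[0,v_f]+[0,v_g],
\]
where $h$ runs over the pseudoplanes having the vertex on their upper side.
\end{enumerate}
\end{thm}

The pseudoplanes are the de Bruijn surfaces of the tiling. Those in one family are disjoint and nested. We identify a vertex with its three indices, so that we can speak of the same vertex in different tilings. Since the $v_i$ are independent over $\bb Q$, a tile determines its vertex, and also the side of every other pseudoplane on which this vertex lies.

\subsection{Flips}

The four pseudoplanes of a circuit bound a tetrahedron. Another pseudoplane \emph{cuts} the tetrahedron if it does not have all four vertices on the same side. By Theorem~\ref{dictionary}(2), a pseudoplane which does not cut the tetrahedron is disjoint from it. Flips are the mutations of \cite[Sec.~7.3]{BLSWZ}, and have the following description.

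\begin{prop} \label{flip}
Two tilings differ by a flip if and only if their orientations differ on exactly one circuit. A circuit can be reversed by a flip if and only if no pseudoplane cuts its tetrahedron.
\end{prop}

\section{Icosahedral zonotopes with connected flip graph}

The goal of this section is the following theorem.

\begin{thm} \label{main1}
The flip graph of $Z(n_1,\dotsc,n_6)$ is connected. If $n_i \le n$ for all $i$, then its diameter is at most $60n^4(n+1)^2$.
\end{thm}

Fix a nonempty family. By the symmetry of the icosahedron, we may choose coordinates and signs so that its vector is $(0,0,\sqrt5/2)$, and the other five vectors are $(u_k,1/2)$, where
\[
u_k := (\cos(2\pi k/5), \sin(2\pi k/5)), \qquad k \in \bb Z_5.
\]
We index these five families by $\bb Z_5$. Fix a tiling, and let $H$ be the last pseudoplane of the vertical family. We will use flips to move $H$ upward past every vertex.

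\subsection{Triangles on $H$}

The pseudoplanes of the five other families meet $H$ in pseudolines, which we simply call \emph{lines}. They inherit families and sides, and no three of them have a common point. They divide $H$ into \emph{cells}. Three lines from distinct families bound a triangle, which we call \emph{rising} if the three pseudoplanes meet on the upper side of $H$. The triangle is \emph{acute} if its families are $k-2$, $k$, $k+2$ for some $k$. Otherwise its families are $k-1$, $k$, $k+1$ for some $k$, and it is \emph{obtuse}.

With $\tau = (1+\sqrt5)/2$, we have
\begin{equation} \label{pentagon}
u_{k-2} + \tau u_k + u_{k+2} = 0, \qquad u_{k-1} - \tau^{-1}u_k + u_{k+1} = 0.
\end{equation}
Take a plane model in which $H$ has height $0$, so that the lines have equations $\ip{u_k}{y} = t_k$. The height of the vertex over an acute triangle has the sign of $t_{k-2}+\tau t_k + t_{k+2}$. For an obtuse triangle, it has the sign of $t_{k-1} - \tau^{-1}t_k + t_{k+1}$. This gives the following rules.
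\begin{enumerate} \renewcommand{\labelenumi}{(\Alph{enumi})}
\item A rising acute triangle is the intersection of the lower sides of its three lines. If an acute triangle is not rising, then it is the intersection of the upper sides, and the lower sides have no common point.
\item A rising obtuse triangle is on the lower sides of its lines in the families $k \pm 1$, and on the upper side of its line in the family $k$. If an obtuse triangle is not rising, then all three sides are reversed.
\end{enumerate}

\begin{lem} \label{risingcell}
If there is a rising triangle, then some rising triangle is a cell.
\end{lem}

\begin{proof}
Suppose there is a rising triangle, but none is a cell. We first find a rising acute triangle. Let $\Delta$ be a rising triangle which is minimal under inclusion, and suppose it is obtuse, with families $k-1$, $k$, $k+1$. Some line $\ell$ crosses $\Delta$. If $\ell$ were in one of these three families, it would cut off a smaller rising triangle by (B). So $\ell$ is in a family $k \pm 2$. Now $\ell$ and the lines of $\Delta$ in the families $k-1$ and $k+1$ form an acute triangle. Their lower sides have a common point in $\Delta$, so this triangle is rising by (A).

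Call a bounded cell a \emph{basin} if it is on the lower side of every line containing one of its edges. Every rising acute triangle contains a basin: as long as some line crosses the current region, replace the region by its part on the lower side of that line. In particular, basins exist.

A basin $Q$ has at most one edge in each family. Let $S(Q) \subseteq \bb Z_5$ be the set of families of its edges. By (A) and (B), a triangular basin would be a rising triangle which is a cell. Hence $\abs{S(Q)} \ge 4$. For $m \in \bb Z_5$, let $a_m(Q)$ be the number of lines in the family $m$ having $Q$ on their upper side, and define
\[
\lambda_m(Q) := \begin{cases} 2a_m(Q)+1 & \text{if } m \in S(Q) \\ 2a_m(Q) & \text{otherwise.} \end{cases}
\]
The next statement is proved in the appendix.

\begin{prop} \label{step}
Assume that no rising triangle is a cell. Let $Q$ be a basin with $k-1$, $k$, $k+1 \in S(Q)$. Then there is a basin $Q'$ such that
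\begin{enumerate}
\item $\lambda_k(Q') > \lambda_k(Q)$;
\item $\lambda_m(Q') \le \lambda_m(Q)$ for all $m \neq k$;
\item $\lambda_m(Q') < \lambda_m(Q)$ for all $m \in \{k-2,k+2\} \cap S(Q)$.
\end{enumerate}
\end{prop}

We call the passage from $Q$ to $Q'$ a \emph{$k$-step}. By part 1, there is no nonempty set of basins in which every member has a $k$-step, for one fixed $k$, to another member. We obtain a contradiction by finding such a set.

Let $\mc B$ be the set of basins minimizing $\lambda_0$. By part 2, a $k$-step with $k \neq 0$ does not leave $\mc B$. If the minimum is even, then every $Q \in \mc B$ has $S(Q) = \{1,2,3,4\}$ and so has a $2$-step, a contradiction.

So the minimum is odd, and $0 \in S(Q)$ for all $Q \in \mc B$. By part 3, no $Q \in \mc B$ has a $2$-step or a $3$-step. Since $\abs{S(Q)} \ge 4$, the set $S(Q)$ must omit $2$ or $3$. Let $\mc B'$ be the set of members of $\mc B$ minimizing $\lambda_2$. A $k$-step with $k \neq 0, 2$ does not leave $\mc B'$. If this second minimum is even, then every $Q \in \mc B'$ has $S(Q) = \{3,4,0,1\}$ and so has a $4$-step. If it is odd, then every $Q \in \mc B'$ has $S(Q) = \{4,0,1,2\}$ and so has a $1$-step. Both cases are impossible.
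\end{proof}

\subsection{Clearing a tetrahedron}

The tetrahedron over the triangle of Lemma~\ref{risingcell} may still be cut near its apex. We now remove the pseudoplanes which cut it. Assume that $n_i \le n$ for all $i$.

\begin{lem} \label{clear}
Let $\Delta$ be the tetrahedron whose base is a rising triangle which is a cell. There is a sequence of at most $n^2+2n$ flips, none of whose circuits contains $H$, after which no pseudoplane cuts $\Delta$.
\end{lem}

\begin{proof}
Let $o$ be the apex of $\Delta$, and call the three pseudoplanes through $o$ the \emph{walls}. A pseudoplane which cuts $\Delta$ misses the base, so it separates $o$ from the other three vertices. It is not in the family of $H$, since $H$ is the last member of its family. It is not in the family of a wall, since each wall contains both $o$ and a vertex of the base. Hence the pseudoplanes cutting $\Delta$ lie in the two remaining families. Call these two sets of pseudoplanes $\mc P$ and $\mc Q$.

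Each member of $\mc P \cup \mc Q$ crosses the three edges of $\Delta$ at $o$. We order the members along each edge, starting from $o$. Within $\mc P$, and within $\mc Q$, the three orders agree. Call a pair in $\mc P \times \mc Q$ \emph{crossed} if the three orders do not agree on it. The number of crossed pairs plus $\abs{\mc P \cup \mc Q}$ is at most $n^2+2n$. If $\mc P \cup \mc Q$ is nonempty, we find a flip which decreases this number.

\emph{Case 1:} Some $P$ comes first on all three edges. Then the tetrahedron bounded by $P$ and the walls is not cut. After flipping its circuit, $P$ no longer cuts $\Delta$. The other members and their orders are unchanged.

\emph{Case 2:} No member comes first on all three edges. Exchanging the names $\mc P$ and $\mc Q$ if necessary, we may assume that some $Q \in \mc Q$ comes first on two of the edges, but not on the third edge $e$. Let $P$ be the member immediately before $Q$ on $e$. Then $P \in \mc P$, since $Q$ is the first member of $\mc Q$.

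Let $W$ and $W'$ be the walls containing $e$, and consider the circuit $\{P,Q,W,W'\}$. Two vertices of its tetrahedron are $P \cap e$ and $Q \cap e$. In the facet of $\Delta$ on $W$, the arcs of $P$ and $Q$ have interlaced endpoints. So the vertex $P \cap Q \cap W$ is in the interior of this facet, and the same holds for $W'$. Thus all four vertices are in $\Delta$, and none is on $H$ or on the third wall. It follows that only a member of $\mc P \cup \mc Q$ could cut the tetrahedron.

Three of the four vertices lie on $P$, and so are on the same side of any other member of $\mc P$. The fourth is $Q \cap e$, which is adjacent to $P \cap e$ along $e$, so it is on this side too. The same argument applies to $\mc Q$. Hence the circuit can be flipped. The flip exchanges $P$ and $Q$ on $e$, and changes neither the other orders nor the set $\mc P \cup \mc Q$. Afterwards the pair $(P,Q)$ is not crossed.

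Neither kind of flip involves $H$, so the base remains a rising triangle and a cell. We can therefore repeat the argument until $\mc P \cup \mc Q$ is empty.
\end{proof}

\subsection{Removing a pseudoplane}

\begin{proof}[Proof of Theorem~\ref{main1}]
The vertices on the upper side of $H$ correspond to the rising triangles, so there are at most $10n^3$ of them. If there is at least one, apply Lemmas~\ref{risingcell} and \ref{clear}, and then flip the circuit of $\Delta$. This moves the apex of $\Delta$ to the lower side of $H$, and no other vertex changes sides of $H$. After at most $10n^3(n+1)^2$ flips, every vertex not on $H$ is on its lower side.

If only three families are nonempty, there are no circuits and the tiling is unique. Otherwise, given two tilings, apply the above procedure to both. The resulting tilings agree on all circuits containing $H$. By induction, the arrangements obtained from them by deleting $H$ are joined by flips. The tetrahedron of each such flip has all its vertices on the lower side of $H$, so by Proposition~\ref{flip} the same circuit can be flipped in the full arrangement. This joins the two tilings. At most $3n$ deletions are needed to reach three nonempty families, so the total number of flips is at most $2 \cdot 3n \cdot 10n^3(n+1)^2$.
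\end{proof}

\section{Icosahedral tilings not connected by local moves}

The flips used in Section 3 may be far away from the tiles that we want to change. We now show that this cannot be avoided.

\begin{thm} \label{main2}
For every positive integer $L$, there are two icosahedral tilings of $\bb R^3$ which differ in finitely many tiles and are not joined by any finite sequence of $L$-moves.
\end{thm}

In particular, take $L \ge 4$, and let $\Omega$ be any finite union of tiles of the first tiling which includes those not in the second. Whatever the shape of $\Omega$, its flip graph is not connected.

\subsection{A degeneration to the permutohedron}

We now index the six families by pairs from $[4] = \{1,2,3,4\}$. For $0 < q \le 1$, let
\begin{alignat*}{3}
v_{12} &= (0,1,-q), \qquad& v_{13} &= (-q,0,1), \qquad& v_{14} &= (1,-q,0), \\
v_{34} &= (0,1,q), & v_{42} &= (q,0,1), & v_{23} &= (1,q,0),
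\end{alignat*}
and $v_{ji} = -v_{ij}$. For $q = \tau^{-1}$ these are the icosahedral vectors. The determinants of triples are $\pm 2q$, $\pm 2q^2$, and $\pm(1 \pm q^3)$, so their signs are constant for $0<q<1$. By Theorem~\ref{dictionary}, we may therefore take $q$ close to $1$ in all plane models. The tiles themselves will always have $q = \tau^{-1}$.

Let
\[
d_1 = \tfrac12(1,1,1), \quad d_2 = \tfrac12(1,-1,-1), \quad d_3 = \tfrac12(-1,1,-1), \quad d_4 = \tfrac12(-1,-1,1),
\]
and let $\Lambda$ be the lattice they generate. We have $d_1+d_2+d_3+d_4 = 0$ and
\begin{equation} \label{star}
\sum_{j \neq i} v_{ij} = 2(1-q)d_i.
\end{equation}
Write $a_{ij}$ for the value of $v_{ij}$ at $q = 1$. These are the generating vectors of a permutohedron. The product $\ip{a_{ij}}{d_m}$ is $0$ if $m \in \{i,j\}$ and is $\pm 1$ otherwise. The four triples $\{a_{ij} : j \neq i\}$ are dependent, and every other triple from distinct families is a basis of the lattice dual to $\Lambda$.

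Let $N > L$, and consider tilings of
\[
Z_N := \sum_{i<j} [-Nv_{ij}, (N+1)v_{ij}].
\]
We name the pseudoplanes $H_{ij}^r = H_{ji}^{-r}$, where $-N \le r \le N$ and $r$ increases in the direction of $v_{ij}$. The \emph{flat plane} of $H_{ij}^r$ is the plane $\ip{a_{ij}}{y} = r$. For $x \in \Lambda$, let $H_{ij}(x)$ be the pseudoplane of the family $\{i,j\}$ whose flat plane contains $x$. We use this notation only when that pseudoplane exists.

A \emph{lattice line of type $i$} is a line $x + \bb R d_i$ with $x \in \Lambda$. Let $w_i(x)$ be the vertex of the three pseudoplanes $H_{ij}(x)$, $j \neq i$. It depends only on the lattice line. If $j, k \neq i$ and $\eps = \pm$, then the vector $\eps d_i$ points into one side of the flat plane of $H_{jk}^r$. We call the corresponding side of $H_{jk}^r$ its \emph{$\eps d_i$-side}.

In \cite{Liu16a}, the three pseudoplanes of a lattice line bound an infinite prism, and three suitably oriented prisms trap a vertex inside a fourth. Here each prism has a tip $w_i(x)$, and the trapped vertex determines in which direction the fourth tip lies. The proof of this is in the appendix.

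\begin{prop} \label{block}
Fix a tiling of $Z_N$, and let $x \in \Lambda$, $l \in [4]$, and $\eps = \pm$. Suppose that for each $j \neq l$, the vertex $w_j(x)$ is on the $(-\eps d_j)$-side of $H_{kk'}(x)$, where $\{k,k'\} = [4] \setminus \{j,l\}$. Then $w_l(x)$ is on the $\eps d_l$-side of $H_{kk'}(x)$ for all distinct $k, k' \neq l$.
\end{prop}

\subsection{A cycle of blocking vertices}

Write $[\alpha,\beta,\gamma] := L(\alpha d_2 + \beta d_3 + \gamma d_4)$. The points with $\alpha,\beta,\gamma \in \{0,1\}$ are the corners of a parallelepiped $K$, and $\abs{\ip{a_{ij}}{x}} \le L$ for all $x \in K$. Six of the corners form the hexagon
\[
y_1 = [1,1,0], \ \ y_2 = [0,1,0], \ \ y_3 = [0,1,1], \ \ y_4 = [0,0,1], \ \ y_5 = [1,0,1], \ \ y_6 = [1,0,0].
\]
Taking indices modulo $6$, we have
\[
y_p - y_{p-1} = \eps_p L d_{i_p}, \qquad \text{where } \eps_p = (-1)^{p+1} \text{ and } (i_1,\dotsc,i_6) = (3,2,4,3,2,4).
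\]
Let $z_p := w_{i_p}(y_p) = w_{i_p}(y_{p-1})$ be the vertex belonging to the $p$-th side of the hexagon. The twelve vertices $w_j(y_p)$ with $j \notin \{i_p,i_{p+1}\}$ are the \emph{anchors}.

We call a tiling \emph{anchored} if each anchor $w_j(y_p)$ is on the $(-\eps_p d_j)$-side of $H_{kk'}(y_p)$ for all distinct $k,k' \neq j$. We also consider the following statements about a tiling:
\[
(F_p) \qquad z_p \text{ is on the $\eps_p d_{i_p}$-side of } H_{kk'}(y_p) \text{ for all distinct } k,k' \neq i_p.
\]

\begin{lem} \label{gap}
Let $U$ and $U'$ be anchored tilings of $Z_N$. Suppose that $U$ satisfies $(F_p)$ for every $p$ and $U'$ does not. Then $U$ and $U'$ do not differ by an $L$-move.
\end{lem}

\begin{proof}
Fix $p$, let $\{k,k'\} = [4] \setminus \{i_p,i_{p+1}\}$, and let $(G_p)$ be the statement that $z_{p+1}$ is on the $\eps_{p+1}d_{i_{p+1}}$-side of $H_{kk'}(y_p)$. The pseudoplane $H_{kk'}(y_{p+1})$ is $L$ places further along the same family in this direction, so $(F_{p+1})$ implies $(G_p)$. In an anchored tiling, $(G_p)$ implies $(F_p)$. This is Proposition~\ref{block} with $x = y_p$, $l = i_p$, and $\eps = \eps_p$: the three hypotheses are supplied by $(G_p)$, since $\eps_{p+1} = -\eps_p$, and by the two anchors at $y_p$.

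Going around the hexagon, we see that the twelve statements $(F_p)$ and $(G_p)$ are equivalent in an anchored tiling. So $(F_{p+1})$ holds in $U$, while $(G_p)$ fails in $U'$. Let $M$ be any of the $L+1$ pseudoplanes from $H_{kk'}(y_p)$ to $H_{kk'}(y_{p+1})$ inclusive. Then $z_{p+1}$ is on opposite sides of $M$ in $U$ and $U'$. The circuit formed by $M$ and the three pseudoplanes of $z_{p+1}$ thus has opposite orientations in the two tilings. Hence the vertex formed by $M$ and two of these three pseudoplanes has different tiles in $U$ and $U'$. This gives $L+1$ tiles of $U$ which are not in $U'$.
\end{proof}

\subsection{Construction of two anchored tilings}

A \emph{signing} assigns to each $x \in \Lambda$ a vector $s(x) = (s_1(x),\dotsc,s_4(x)) \in \{+,-\}^4$, subject to two conditions:
\begin{enumerate} \renewcommand{\labelenumi}{(S\arabic{enumi})}
\item The four entries of $s(x)$ are not all equal.
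\item If $s_i(x) = -$, then $s_i(x+d_i) = -$.
\end{enumerate}
We regard $s_i(x)$ as the sign at $x$ of the lattice line of type $i$ through $x$. The following proposition, proved in the appendix, turns signings into tilings. It follows the approach of \cite{Liu16a,Liu16b}, in which a lattice arrangement is resolved separately at each lattice point.

\begin{prop} \label{realize}
There is a tiling $T_N(s)$ of $Z_N$ for each signing $s$, such that the following hold.
\begin{enumerate}
\item If the flat planes of a circuit have no common point, then its orientation does not depend on $s$. If they meet at $x$, then its orientation depends only on $s(x)$.
\item Suppose the flat planes of a vertex meet only at $x$. Then the vertex is on the same side as $x$ of each pseudoplane whose flat plane does not contain $x$.
\item The vertex $w_i(x)$ is on the $s_i(x)d_i$-side of $H_{jk}(x)$ for all distinct $j,k \neq i$.
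\end{enumerate}
\end{prop}

We define two signings $s$ and $s'$, one lattice line at a time. Call a lattice line \emph{special} if it contains a corner of $K$. There are nineteen special lines: twelve contain edges of $K$, and seven have type $1$.
\begin{enumerate} \renewcommand{\labelenumi}{(\alph{enumi})}
\item In both signings, a line which is not special has constant sign $+$ if its type is $1$ or $2$, and constant sign $-$ if its type is $3$ or $4$.
\item In both signings, the line of an anchor $w_j(y_p)$ has constant sign $-\eps_p$.
\item In both signings, the line $\bb R d_1$ has sign $+$ at $td_1$ for $t<0$, and sign $-$ for $t \ge 0$. This line contains the corners $[0,0,0]$ and $[1,1,1] = -Ld_1$.
\item Traverse the line through $y_{p-1}$ and $y_p$ in the direction $\eps_p d_{i_p}$. In $s$, it has sign $\eps_p$ up to and including $y_p$, and sign $-\eps_p$ afterwards. In $s'$, it has sign $\eps_p$ strictly before $y_{p-1}$, and sign $-\eps_p$ from $y_{p-1}$ on.
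\end{enumerate}

\begin{prop}
Both $s$ and $s'$ are signings.
\end{prop}

\begin{proof}
Condition (S2) is immediate. At a point on at most one special line, both signs occur by (a). Two special lines meet only at a corner of $K$, or at one of the six points obtained from $[2,1,1]$ and $[0,0,-1]$ by permuting coordinates. We check (S1) at these points.

The three edge lines through $[1,1,1]$ belong to anchors at $y_1$, $y_3$, $y_5$, so they have sign $-$. The three edge lines through $[0,0,0]$ belong to anchors at $y_2$, $y_4$, $y_6$, so they have sign $+$. At each of these two corners, the line in (c) has the opposite sign.

At $y_p$, the two anchor lines have sign $-\eps_p$. In $s$, the line from $y_{p-1}$ has sign $\eps_p$ there. In $s'$, the line to $y_{p+1}$ has sign $-\eps_{p+1} = \eps_p$ there.

The point $[2,1,1]$ is on an edge line through $[1,1,1]$, which has sign $-$, and on the line of type $1$ through $[1,0,0]$, which has sign $+$. The point $[0,0,-1]$ is on an edge line through $[0,0,0]$, which has sign $+$, and on the line of type $1$ through $[1,1,0]$, which has sign $-$. The other four points are handled in the same way.
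\end{proof}

Let $T_N := T_N(s)$ and $T_N' := T_N(s')$. By Proposition~\ref{realize}(3), both tilings are anchored, $T_N$ satisfies every $(F_p)$, and $T_N'$ satisfies none.

\subsection{From zonotopes to space}

\begin{proof}[Proof of Theorem~\ref{main2}]
For a vertex and a pair $i<j$, let $N + h_{ij}$ be the number of pseudoplanes $H_{ij}^r$ having the vertex on the side into which $v_{ij}$ points. By Theorem~\ref{dictionary}(3), the tile of the vertex has a corner at $\sum_{i<j} h_{ij}v_{ij}$.

Consider an anchor. Its lattice line has constant sign, so by Proposition~\ref{realize}(3) it has the same tile in $T_N$ and $T_N'$. Three of its numbers $h_{ij}$ have absolute value at most $L$, and the other three are in $\{-N,N+1\}$. Since any three of the edge vectors are independent, the distance from this tile to the origin tends to infinity with $N$. Any tiling of $Z_N$ which contains the twelve anchor tiles is anchored. So Lemma~\ref{gap} shows that
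\begin{equation} \label{stuck}
\text{every sequence of $L$-moves from $T_N$ to $T_N'$ removes an anchor tile.}
\end{equation}

Next consider a vertex which has different tiles in $T_N$ and $T_N'$. The signings differ only at lattice points on the hexagon. By Proposition~\ref{realize}(1), the flat planes of the vertex contain such a point. If they meet only in this point, then $\abs{h_{ij}} \le L+1$ for all $i<j$ in both tilings, by Proposition~\ref{realize}(2). Otherwise the vertex belongs to a lattice line. By Proposition~\ref{realize}(3), the signings differ on this line, so the vertex is some $z_p$, and the same bound follows from (d). Hence the sets $T_N \setminus T_N'$ and $T_N' \setminus T_N$ are contained in a finite set of tiles which does not depend on $N$.

Pass to a subsequence of values of $N$ along which these two sets are constant, say equal to $D$ and $D'$. They are nonempty. The zonotopes $Z_N$ exhaust $\bb R^3$, and all the $T_N$ share the tiles in $D$. There are only finitely many ways to tile a given ball face-to-face starting from a given tile. So, after passing to a further subsequence, there is a tiling $T$ of $\bb R^3$ which agrees on each ball with all but finitely many $T_N$. Let $T' := (T \setminus D) \cup D'$, which is also a tiling.

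Suppose that a finite sequence of $L$-moves joins $T$ to $T'$. All tiles involved lie in some ball $B$. For large $N$ in our subsequence, $T_N$ agrees with $T$ on a neighborhood of $B$, and the anchor tiles are outside $B$. The same moves then join $T_N$ to $T_N'$ without removing an anchor tile. This contradicts \eqref{stuck}.
\end{proof}

\section{Appendix}

\subsection{Proof of Proposition~\ref{step}}

For $m \in S(Q)$, let $\ell_m$ be the line containing the edge of $Q$ in the family $m$. Every statement below about at most four lines can be checked in a plane model of these lines and $H$.

Suppose $m \in \{k-2,k+2\} \cap S(Q)$. The lower sides of $\ell_{k-1}$, $\ell_k$, $\ell_{k+1}$, $\ell_m$ intersect in a region which contains $Q$ and has an edge on each of the four lines. In a plane model, this region is a convex quadrilateral with outer normals $u_{k-1}$, $u_k$, $u_{k+1}$, $u_m$. Its edges on $\ell_k$ and $\ell_m$ are opposite, so $\ell_k \cap \ell_m$ is not a corner of $Q$. It follows that the edge of $Q$ on $\ell_k$ runs from $\ell_{k-1}$ to $\ell_{k+1}$.

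This edge is therefore a side of the obtuse triangle $\Delta$ bounded by $\ell_{k-1}$, $\ell_k$, $\ell_{k+1}$. Hence $\Delta$ is on the lower sides of $\ell_{k \pm 1}$. By (B), it is rising and is on the upper side of $\ell_k$.

\paragraph{Claim 1:} $\Delta$ contains a basin $Q'$.

By assumption, some line crosses $\Delta$. No line crosses the side on $\ell_k$, because this side is an edge of the cell $Q$. So every line crossing $\Delta$ meets the other two sides, and is in one of the families $k$, $k-2$, $k+2$. If all such lines were in the family $k$, the last of them would cut off a rising triangle which is a cell. So one of them is in a family $k \pm 2$. It cuts off an acute triangle at the corner $\ell_{k-1} \cap \ell_{k+1}$ of $\Delta$. This triangle is on the lower sides of $\ell_{k \pm 1}$, so it is rising by (A). Thus it contains a basin.

\paragraph{Claim 2:} If a line $\ell$ in a family $k \pm 2$ has $Q$ on its lower side, then the closed triangle $\Delta$ is strictly on the lower side of $\ell$.

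By symmetry, assume that $\ell$ is in the family $k+2$. The point $\ell_k \cap \ell_{k+1}$ is a corner of $Q$ and is not on $\ell$, so it is strictly on the lower side of $\ell$. By \eqref{pentagon}, we have $u_{k+2} = \tau^{-1}u_{k+1} - u_k$. In a plane model, $\ip{u_{k+1}}{y}$ attains its maximum over $\Delta$ at this point, and $\ip{u_k}{y}$ attains its minimum there. So $\ip{u_{k+2}}{y}$ attains its maximum there, which proves the claim.

\medskip

Since $Q'$ is on the upper side of $\ell_k$, we have $a_k(Q') > a_k(Q)$. This gives part 1. For $m = k \pm 1$, the basin $Q'$ is on the lower side of $\ell_m$, so $\lambda_m(Q') \le 2a_m(Q)+1 = \lambda_m(Q)$.

Finally, let $m = k \pm 2$. Claim 2 gives $a_m(Q') \le a_m(Q)$. If equality holds, then an edge of $Q'$ in the family $m$ would lie on the first line of this family having $Q$ on its lower side. By Claim 2, this line misses $\Delta$, so $m \notin S(Q')$. In either case $\lambda_m(Q') \le 2a_m(Q)$. This completes the proof of parts 2 and 3. \qed

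\subsection{Proof of Proposition~\ref{block}}

We omit $x$ from the notation, and take $q$ close to $1$. Let $z$ be the vertex of the three pseudoplanes $H_{kk'}$ with $k,k' \neq l$.

Fix $j \neq l$, let $\{k,k'\} = [4] \setminus \{j,l\}$, and take a plane model of $H_{jl}$, $H_{jk}$, $H_{jk'}$, $H_{kk'}$. Both $z$ and $w_j$ are on the line $H_{jk} \cap H_{jk'}$, which is nearly parallel to $d_j$. Since $z \in H_{kk'}$, the hypothesis says that $\ip{d_j}{w_j - z}$ has sign $-\eps$. The vector $w_j - z$ is orthogonal to $v_{jk}$ and $v_{jk'}$, so \eqref{star} gives
\[
\ip{v_{lj}}{z - w_j} = \ip{v_{jl}}{w_j - z} = 2(1-q)\ip{d_j}{w_j-z}.
\]
As $w_j \in H_{lj}$, the vertex $z$ is on the side of $H_{lj}$ into which $-\eps v_{lj}$ points. Let $O$ be the intersection of these three open sides, for $j \neq l$. We have shown that $z \in O$.

Now fix distinct $k,k' \neq l$. The pseudoplane $H_{kk'}$ contains $z$, so it meets $O$. Take a plane model of $H_{kk'}$ and the three $H_{lj}$. In it, $O$ is the open cone with apex $w_l$ spanned by the vectors $-\eps f_j$, where $(f_j)_{j \neq l}$ is the basis dual to $(v_{lj})_{j \neq l}$. Each $f_j$ is orthogonal to two of the $v_{lj}$, so it is nearly parallel to $d_l$. By \eqref{star} we have $\ip{d_l}{f_j} > 0$. Hence all edges of $O$ leave $w_l$ in directions close to $-\eps d_l$. Since $H_{kk'}$ meets $O$, the apex $w_l$ is on its $\eps d_l$-side. \qed

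\subsection{Proof of Proposition~\ref{realize}}

For each $x \in \Lambda$, choose real numbers $b_{ij}(x) = -b_{ji}(x)$ such that $\sum_{j \neq i} b_{ij}(x)$ has sign $s_i(x)$ for every $i$. To do so, use (S1) to find reals $p_1,\dotsc,p_4$ with signs $s_i(x)$ and sum zero, and put $b_{ij}(x) = (p_i-p_j)/4$. After a small perturbation, we may assume that no minimal linear dependence among the $a_{ij}$ is also satisfied by the $b_{ij}(x)$. We make these choices depend only on the vector $s(x)$. For $e = H_{ij}^r$ with $i<j$, write $v_e = v_{ij}$, $r_e = r$, and $b_e(x) = b_{ij}(x)$.

Any four of the $a_{ij}$ from distinct families span $\bb R^3$. So the dependence $c(q)$ of a circuit can be chosen nonzero and continuous for $0<q \le 1$, and $c(1)$ is a minimal dependence. If $\sum c_e(1)r_e \neq 0$, orient the circuit so that this sum is positive. Otherwise its flat planes meet in a single point $x \in \Lambda$, and we say that the circuit is \emph{tied at $x$}. In this case, orient it so that $\sum c_e(1)b_e(x) > 0$.

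These rules have the following meaning. A circuit which is not tied is oriented as in any plane model with $t_e$ close to $r_e$ and $q$ close to $1$. A circuit tied at $x$ is oriented as in the plane model
\begin{equation} \label{localmodel}
t_e = r_e + \delta b_e(x),
\end{equation}
where $\delta>0$ is fixed and $q$ is close to $1$. Parts 1 and 2 follow. In the model \eqref{localmodel}, the vertex $y = w_i(x)$ satisfies
\[
2(1-q)\ip{d_i}{y} = \delta \sum_{j \neq i} b_{ij}(x)
\]
by \eqref{star}. As $q \to 1$, it goes to infinity in the direction $s_i(x)d_i$. This gives part 3.

It remains to prove consistency, so that Theorem~\ref{dictionary} provides the tiling. Let $X$ be a set of at most five pseudoplanes. If all tied circuits in $X$ are tied at the same point $x$, then \eqref{localmodel} is a plane model of $X$ with the required orientations, provided we take $\delta$ small and then $q$ close to $1$. This includes the case with no tied circuits, where $x$ is arbitrary.

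Otherwise, $X$ contains circuits tied at two different points $x$ and $x'$. They share three pseudoplanes, whose flat planes contain both points. These must be the three pseudoplanes of a lattice line $\ell$, say of type $i$. The flat planes of the other two members of $X$ cross $\ell$ at $x$ and $x'$, respectively. Any other circuit in $X$ contains both of these members and two of the first three, so it is not tied.

By (S2), there is a point $y_0 \in \ell$ such that $\ip{d_i}{y_0-x}$ has sign $s_i(x)$ and $\ip{d_i}{y_0-x'}$ has sign $s_i(x')$. Use the planes $\ip{v_e}{y} = r_e$ for $e \in X$, except that one of the three pseudoplanes $H_{ij}^r$ of $\ell$ is given the equation
\[
\ip{v_{ij}}{y} = r + 2(1-q)\ip{d_i}{y_0}.
\]
As $q \to 1$, these planes converge to the flat planes, so the circuits which are not tied have the required orientations. By \eqref{star}, the common point $y$ of the three planes of $\ell$ satisfies $\ip{d_i}{y} = \ip{d_i}{y_0}$, and hence converges to $y_0$. By the choice of $y_0$, the two tied circuits are oriented as in part 3. Thus the orientation is consistent. \qed

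\end{document}
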